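\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\E}{\mathsf E}
\renewcommand{\P}{\mathsf P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{^{\top}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\bs}{\boldsymbol}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Learning index models for counting processes\\
in polynomial time, under any design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let the intensity of a counting process depend on $d$ covariates through
$k$ unknown linear indexes and an unknown smooth link. We construct an
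estimator that runs in time polynomial in $n$ and $d$ and has the
optimal rate in $n$. The link need not be monotone, and the law of the
covariates is arbitrary as long as the indexes are bounded. If the
intensity curve determines the indexes in a Lipschitz way, the risk is
of order $n^{-\rho}+d^m/n$, where $n^{-\rho}$ is the minimax rate for
known indexes and $m$ depends on neither $n$ nor $d$. For a single index
and a link with $p$ nondegenerate turning points, it is of order
$(d^p/n)^{\rho}+d^m/n$. Both bounds are adaptive and come with an oracle
inequality with leading constant $1+\epsilon$. The second also holds in
single-index regression. The estimator is a sequence of linear fits,
each of which contracts the error of the previous one. Smoothness of the
link alone is not sufficient, unless sparse parities with noise are easy
to learn.

\medskip\noindent
\emph{Keywords.} Counting processes, Single-index and multi-index
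models, Dimension reduction, Polynomial time, Adaptive estimation,
Oracle inequalities
\end{abstract}

\section{Introduction}

Index models are a standard answer to the curse of dimensionality. When
an outcome depends on $X\in\R^d$ only through a few linear forms, the
rate of estimation is governed by the number of these forms.
\citet[Theorem~6]{GG} proved this for the intensity of a counting
process with one index, following the work of \citet{GL} in regression.
Their estimator aggregates over a net of the sphere with about
$(n\log n)^{(d-1)/2}$ points. They observe that this confines the method
to small $d$, and they leave larger dimensions open. We ask whether the
reduced rate can be reached in polynomial time when the law of $X$, the
\emph{design}, is unknown.

The known alternatives to exhaustive search pay in one of three ways.
Methods that start from smoothing in $\R^d$ \citep{HJPS,XZX} are
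analysed for fixed $d$, and their first step suffers from the curse of
dimensionality. Inverse regression and moment methods restrict the
design: they use a linearity condition \citep{Li,LMV}, a Gaussian law
\citep{DPLB} or a log-concave law \citep{DKM}. Finally, the Isotron and
its successors \citep{KS,KKKS,GGKS,HTY} accept general designs but need
a monotone link. Plain polynomial regression needs none of these
assumptions. However, accuracy $\delta$ for a link of smoothness $s$
requires a degree of order $\delta^{-1/s}$, so its cost is not
polynomial.

We show that a nondegeneracy condition on the link can replace both
monotonicity and the assumptions on the design. For a regular link with
$k$ indexes, of smoothness $s_1$ in time and $s_2$ in the indexes,
Theorem~\ref{thm:main} gives a polynomial-time estimator with risk at
most
\begin{equation}\label{eq:rho}
c\Big(n^{-\rho}+\frac{d^m}{n}\Big),\qquad
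\rho:=\frac{2}{2+1/s_1+k/s_2},
\end{equation}
where $c$ and $m$ do not depend on $n$, $d$ or the design. For $k=1$,
$n^{-\rho}$ is the rate of \citet{GG}. The same exponent is reached for
single-index links with turning points. As far as we know, no
polynomial-time estimator was known to converge at any polynomial rate
over these classes under an arbitrary design, even in regression.

The idea is as follows. Write the link as $\beta=P+g$, where $P$ is a
polynomial of fixed degree and $g$ has a small slope. If a summary
$u(z)$ of the curve $\beta(\cdot,z)$ determines the index $z=Vx$, then
\[
\beta(t,z)=P(t,z)+R(t,u(z)),
\]
where $R$ also has a small slope. Let $q(x)$ be any estimate of $u(Vx)$.
The error of $P(t,Vx)+R(t,q(x))$ is then a small fraction of the error
of $q$. This function is a polynomial in $(t,x)$ plus a function of
$(t,q(x))$, so it lies in a \emph{linear} space that does not involve
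$V$. We fit in that space and repeat.

Refitting on functions of the current prediction is not new. It appears
in the regression graphs of \citet{Kalai}, in the calibrated least
squares of \citet{AKKSV} and in the level set boosting of \citet{GHKRS}.
These works assume a monotone link or a weak learning condition. Our
contribution is the contraction property for general links, its
extension across turning points, and the resulting optimal rates.

Section~\ref{sec:construction} defines the sieves and states the
contraction property. Section~\ref{sec:linear} gives a risk bound for
one linear fit. Section~\ref{sec:adaptive} contains the estimator, the
main theorem and a hardness result. The longer proofs are in
Section~\ref{sec:proofs}, and standard tools are collected in the
Appendix.

\subsection{The model}

We work in Aalen's multiplicative intensity model \citep{ABGK}. On a
filtered probability space, $X\in\R^d$ is known at time $0$, $Y$ is a
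predictable process with values in $[0,1]$, and $N$ is a counting
process such that
\begin{equation}\label{eq:model}
dN(t)=\alpha_0(t,X)Y(t)\,dt+dM(t),\qquad t\in[0,1],
\end{equation}
where $M$ is a martingale. The data are $2n$ independent copies
$(X_i,Y^i,N^i)$ of $(X,Y,N)$. Put $y(t,x):=\E[Y(t)\mid X=x]$.

\begin{assumption}\label{ass:model}
We have $0\le\alpha_0\le1$, and $y(t,x)\ge y_0$ for some $y_0>0$.
\end{assumption}

A known bound $\alpha_0\le b$ is reduced to $b=1$ by keeping each jump
with probability $1/b$. For a lifetime that is right censored at a time
$C$, independent of it given $X$, one can take
$y_0=e^{-1}\inf_x\P[C\ge1\mid X=x]$. The censoring may depend on all the
covariates in an unknown way.

An \emph{index model} is a function $\beta(t,Vx)$, where $V$ is a
$k\times d$ matrix such that $VX\in[-1,1]^k$ almost surely. We call such
a matrix \emph{admissible}. The \emph{link} is a function
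$\beta:[0,1]\times[-2,2]^k\to[0,1]$ such that
\begin{equation}\label{eq:holder}
\sup_z\norm{\beta(\cdot,z)}_{C^{s_1}}\le H,\qquad
\sup_t\norm{\beta(t,\cdot)}_{C^{s_2}}\le H.
\end{equation}
Here $\bs s=(s_1,s_2)$ has positive entries, and $\norm{\cdot}_{C^s}$ is
the H\"older norm (Appendix~\ref{app:holder}). We consider two classes
of links.

\begin{definition}[Regular links]
Let $s_2>1$ and $\kappa>0$. The class $\mathcal R(k,\bs s,H,\kappa)$
consists of the links that satisfy \eqref{eq:holder} and
\begin{equation}\label{eq:regular}
\int_0^1\big(\beta(t,z)-\beta(t,z')\big)^2dt\ge\kappa^2|z-z'|^2
\quad\text{for all }z,z'\in[-2,2]^k.
\end{equation}
For this class we set $p:=0$ and $r:=1$.
\end{definition}

\begin{definition}[Folded links]
Let $k=1$, $s_2>2$ and $\kappa>0$. The class
$\mathcal F(p,\bs s,H,\kappa)$ consists of the links that satisfy
\eqref{eq:holder} and for which $u(z):=\int_0^1\beta(t,z)dt$ has $p$
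critical points in $(-2,2)$ and satisfies
\begin{equation}\label{eq:morse}
|u'(z)|+|u''(z)|\ge\kappa\quad\text{for all }z\in[-2,2].
\end{equation}
For this class we set $r:=2$.
\end{definition}

\subsection{Examples}

\subsubsection{Identifiable families of intensity curves}

By compactness, \eqref{eq:regular} holds for some $\kappa>0$ if and only
if the map $z\mapsto\beta(\cdot,z)$ is one-to-one with a one-to-one
derivative. These are the usual regularity conditions for a parametric
family. They hold for
\[
\beta(t,z)=G\big(h_0(t)+h_1(t)z_1+\dots+h_k(t)z_k\big),
\]
when the functions involved are smooth, $G'>0$, and $h_1,\dots,h_k$ are
linearly independent. All these functions may be unknown. This covers
the Cox and Aalen models, their versions with time-varying coefficients
of rank $k$, and models with crossing hazards.

\subsubsection{U-shaped and oscillating effects}

The link $\beta(t,z)=h(t)w(z)$ is not regular when $w$ has a turning
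point. It is folded if $h$ and $w$ are smooth, $\int h>0$, and the
critical points of $w$ are nondegenerate. Condition \eqref{eq:morse} is
generic. Indeed, if $u$ is twice continuously differentiable, Sard's
theorem applied to $u'$ shows that, for almost every $a$, the function
$u(z)+az$ satisfies \eqref{eq:morse} with some $\kappa>0$.

\subsection{Some notations}

We write $|\cdot|$ and $|\cdot|_\infty$ for the Euclidean and maximum
norms, and $[a]_0^1$ for the point of $[0,1]$ closest to $a$. For a
function of $(t,x)$, let
\[
\norm{\alpha}^2:=\iint\alpha(t,x)^2y(t,x)\,dt\,P_X(dx),\qquad
\norm{\alpha}_2^2:=\iint\alpha(t,x)^2\,dt\,P_X(dx).
\]
The first norm is the loss used by \citet{GG}. We have
$y_0\norm{\alpha}_2^2\le\norm{\alpha}^2\le\norm{\alpha}_2^2$.

Throughout, $\mathcal B$ is one of the two classes of links, and the
integer $m\ge1$ is the only tuning parameter of the estimator. The
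letter $C$ denotes constants that depend only on the parameters of
$\mathcal B$, and \emph{not} on $m$. The letter $c$ denotes constants
that may also depend on $m$, $y_0$ and the accuracies $\epsilon,\eta$
introduced below. Neither depends on $n$, $d$ or $P_X$.

\section{Main constructions and objects}\label{sec:construction}

\subsection{Sieves built on a preliminary estimate}

Given $J\ge1$, we summarize a curve by its averages over $J$ equal time
windows. For a function $\bar\alpha(t,x)$ with values in $[0,1]$ and for
a link $\beta$, put
\[
q_{\bar\alpha}(x):=\Big(J\int_{(j-1)/J}^{j/J}\bar\alpha(t,x)dt\Big)_{j\le J},
\qquad
u(z):=\Big(J\int_{(j-1)/J}^{j/J}\beta(t,z)dt\Big)_{j\le J}.
\]
Both take values in $[0,1]^J$. For $J=1$, $u$ is the function in
\eqref{eq:morse}.

\begin{definition}[Configurations]\label{def:config}
A \emph{configuration} $\lambda$ consists of two integers
$K_1,K_2\ge1$ and one of the following choices. Each choice defines a
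linear space $E_\lambda$ of functions on $[0,1]^J$.
\begin{itemize}
\item[(R)] Integers $1\le k\le J\le m$, with $p=0$. The space
$E_\lambda$ is spanned by the functions $q\mapsto\mathbf 1_Q(q)e(q_I)$.
Here $Q$ is one of the $m^J$ cubes of the regular partition of
$[0,1]^J$, $I$ is a set of $k$ coordinates, and $e$ is a piecewise
polynomial of degree at most $m$ on the regular partition of $[0,1]^k$
into $K_2^k$ cubes.
\item[(F)] An integer $0\le p\le m$ and multiples
$a_0,\dots,a_{p+1}\in[0,1]$ of $K_2^{-2m}$, with $J=k=1$. The space
$E_\lambda$ consists of the piecewise polynomials of degree at most $m$
on $[0,1]$ with breakpoints $a_i\pm(j/K_2)^{2m}$, where
$0\le i\le p+1$ and $0\le j\le K_2$.
\end{itemize}
\end{definition}

No continuity is imposed at breakpoints. Let $B_\lambda$ be the space of
piecewise polynomials in $t$ of degree at most $m$ on $K_1$ equal
intervals. Let $\Pi$ be the orthogonal projection of $\mathbb L^2[0,1]$
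onto $B_\lambda$. It acts on functions of $(t,x)$ for each fixed $x$.

\begin{definition}[Sieve]\label{def:sieve}
The sieve $A_\lambda(\bar\alpha)$ is the linear span of $\Pi\bar\alpha$,
of the monomials in $(t,x)$ of degree at most $m$, and of the products
\[
b(t)\,e(q_{\bar\alpha}(x))\,\pi(x),
\]
where $b\in B_\lambda$, $e\in E_\lambda$ and $\pi$ is a monomial of
degree at most $p$.
\end{definition}

Every $f\in A_\lambda(\bar\alpha)$ satisfies $\Pi f=f$. The sieve has an
explicit spanning family of size
\begin{equation}\label{eq:dim}
D_\lambda\le c\,(d^m+d^pK_1K_2^k).
\end{equation}

\subsection{A contraction property}

The next lemma expresses a function of the index through an approximate
value $q$ of the summary. The error made on $q$ is multiplied by a low
order norm of the function.

\begin{lemma}\label{lem:key}
There are $J$ and $C$, depending only on $\mathcal B$, with the
following property. For all $m\ge C$, $\beta\in\mathcal B$ and
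$K_1,K_2\ge1$, there is a configuration $\lambda$ with these values of
$J,k,p,K_1,K_2$ such that, for every $g\in C^{s_2}([-2,2]^k)$, some
function $F$ satisfies
\begin{equation}\label{eq:key}
|F(q,z)-g(z)|\le C\norm{g}_{C^r}\,|q-u(z)|_\infty
+c\norm{g}_{C^{s_2}}K_2^{-s_2}
\end{equation}
for all $q\in[0,1]^J$ and $z\in[-1,1]^k$. The function $F$ is a
polynomial of degree at most $p$ in $z$, whose coefficients belong to
$E_\lambda$.
\end{lemma}

For folded links, $F(q,\cdot)$ approximately interpolates $g$ at one
point on each monotone branch of $u$. This is a form, for finite
smoothness, of the division by $u(z)-q$ in the preparation theorem of
\citet{Malgrange}. The proof is in Section~\ref{sec:proofs}.

\begin{proposition}[Contraction]\label{prop:contraction}
For every $\eta>0$ there is $m_1$, depending only on $\mathcal B$ and
$\eta$, such that the following holds for $m\ge m_1$. Let
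$\beta\in\mathcal B$, let $V$ be admissible, and put
$\alpha_*(t,x):=\beta(t,Vx)$. Given $K_1,K_2$, let $\lambda$ be the
configuration of Lemma~\ref{lem:key}. Then, for every measurable
$\bar\alpha$ with values in $[0,1]$, there is
$f\in A_\lambda(\bar\alpha)$ such that
\[
\norm{f-\alpha_*}_2\le\eta\,\norm{\bar\alpha-\alpha_*}_2
+c\,(K_1^{-s_1}+K_2^{-s_2}).
\]
\end{proposition}

\begin{proof}
Fix $\eta'>0$. By fact (A3) of Appendix~\ref{app:holder}, there is a
polynomial $P(t,z)$ such that $g:=\beta-P$ satisfies
$\sup_t\norm{g(t,\cdot)}_{C^r}\le\eta'$. Its degree and its coefficients
are bounded in terms of $\mathcal B$ and $\eta'$. In particular, $g$
satisfies \eqref{eq:holder} with $c$ in place of $H$. Take $m_1$ larger
than this degree, than $\lceil s_1\rceil$, and than the constant of
Lemma~\ref{lem:key}.

On each of the $K_1$ time intervals, interpolate $g(\cdot,z)$ at
$\lceil s_1\rceil+1$ equally spaced times $t_j$. The Lagrange
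polynomials $L_j$ satisfy $\sum_j|L_j(t)|\le C$ on the interval, and
\[
\Big|g(t,z)-\sum_jL_j(t)g(t_j,z)\Big|\le cK_1^{-s_1}.
\]
Let $F_j$ be given by Lemma~\ref{lem:key} for $g(t_j,\cdot)$. On this
time interval, set
\[
f(t,x):=P(t,Vx)+\sum_jL_j(t)F_j(q_{\bar\alpha}(x),Vx).
\]
Then $f\in A_\lambda(\bar\alpha)$. For $Vx\in[-1,1]^k$, \eqref{eq:key}
gives
\[
|f(t,x)-\alpha_*(t,x)|\le C\eta'|q_{\bar\alpha}(x)-u(Vx)|_\infty
+c\,(K_1^{-s_1}+K_2^{-s_2}).
\]
By the Cauchy--Schwarz inequality,
$|q_{\bar\alpha}(x)-u(Vx)|_\infty^2\le
J\int_0^1(\bar\alpha-\alpha_*)^2(t,x)dt$. It remains to take
$\eta'=\eta/(C\sqrt J)$.
\end{proof}

The function $\bar\alpha$ is not required to be close to $\alpha_*$, so
no initialization will be needed. The estimate in the proof holds for
each $x$, which is why the design plays no role.

\section{Linear fitting under an arbitrary design}\label{sec:linear}

The Gram matrix of a sieve may be arbitrarily ill conditioned. We
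therefore use one pass of preconditioned stochastic gradient descent
with clipped predictions. We include the point of evaluation in the Gram
matrix, a device taken from \citet{Vovk}, \citet{AW} and \citet{FW}.

\begin{definition}[Linear fit]\label{def:fit}
Let $\phi=(\phi_1,\dots,\phi_D)\T$ be measurable functions of $(t,x)$,
bounded in $t$ for each $x$. Given $l$ observations and a point $x$, put
$X_{l+1}:=x$ and
\[
\Sigma:=\sum_{i=1}^{l+1}\int_0^1\phi(t,X_i)\phi(t,X_i)\T dt.
\]
Let $\Sigma^+$ be its pseudo-inverse. Start from
$\theta_0:=(1,0,\dots,0)\T$, and for $i=1,\dots,l$ set
\begin{gather*}
h_i(t):=[\theta_{i-1}\T\phi(t,X_i)]_0^1,\qquad
G_i:=\int_0^1\phi(t,X_i)\big(dN^i(t)-h_i(t)Y^i(t)dt\big),\\
\theta_i:=\theta_{i-1}+m\Sigma^+G_i.
\end{gather*}
The \emph{linear fit} is
$\tilde\alpha(t,x):=l^{-1}\sum_{i=1}^l[\theta_{i-1}\T\phi(t,x)]_0^1$.
\end{definition}

\begin{proposition}\label{prop:fit}
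Grant Assumption~\ref{ass:model}. For every $f$ in the span of
$\phi_1,\dots,\phi_D$,
\[
\E\norm{\tilde\alpha-\alpha_0}^2\le\norm{f-\alpha_0}^2
+\frac2m\norm{f-\phi_1}_2^2+\frac{4mD}{l}.
\]
\end{proposition}

The proof is in Section~\ref{sec:proofs}. The middle term does not
vanish as $l$ grows. We shall take $\phi_1=\Pi\bar\alpha$, so that this
term is again a small fraction of the previous error.

\section{Structure and smoothness adaptive estimation}
\label{sec:adaptive}

\subsection{The estimator and its risk}

As in \citet{GG}, the empirical risk on $n$ observations is
\[
P_n(\ell_\alpha):=\frac1n\sum_{i=1}^n\Big(\int_0^1\alpha(t,X_i)^2Y^i(t)dt
-2\int_0^1\alpha(t,X_i)dN^i(t)\Big),
\]
and adaptation is obtained by aggregation with exponential weights.

\begin{definition}\label{def:steps}
Let $\Lambda$ be the set of configurations with $K_1,K_2\le n$, and let
$T:=\lfloor\log_2n\rfloor$. The estimator $\hat\alpha_n$ is computed as
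follows.
\begin{enumerate}
\item From the first $n$ observations, form disjoint blocks of sizes
$2^{j-1}$, $j=1,\dots,T$.
\item For each $\lambda\in\Lambda$, start from
$\alpha_\lambda^{(0)}:=0$. Let $\alpha_\lambda^{(j)}$ be the linear fit
on block $j$, computed with the spanning family of
$A_\lambda(\alpha_\lambda^{(j-1)})$ and with
$\phi_1=\Pi\alpha_\lambda^{(j-1)}$. Put
$\alpha_\lambda:=\alpha_\lambda^{(T)}$.
\item Output $\hat\alpha_n:=\sum_\lambda\omega_\lambda\alpha_\lambda$.
The weights sum to one and are proportional to
$\exp(-nP_n(\ell_{\alpha_\lambda}))$, computed on the last $n$
observations.
\end{enumerate}
\end{definition}

To measure the cost, we assume that the paths $Y^i$ are piecewise
constant, as they are for censored data. We denote by $S$ the total
number of jumps of the $N^i$ and the $Y^i$. An \emph{operation} is an
arithmetic operation, a comparison, an exponential, or finding the real
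roots of a univariate polynomial of degree at most $m$.

\begin{theorem}\label{thm:main}
Grant Assumption~\ref{ass:model}. Let $\mathcal B$ be either
$\mathcal R(k,\bs s,H,\kappa)$ or $\mathcal F(p,\bs s,H,\kappa)$, let
$\rho$ be given by \eqref{eq:rho}, and let $\epsilon\in(0,1]$. There is
$m_0$, depending only on $\mathcal B$, $y_0$ and $\epsilon$, such that
for all $m\ge m_0$, $n\ge2$, $d\ge1$ and every law of $X$,
\begin{equation}\label{eq:main}
\E\norm{\hat\alpha_n-\alpha_0}^2\le
(1+\epsilon)\inf_{\beta,V}\norm{\beta(\cdot,V\cdot)-\alpha_0}^2
+c\Big(\Big(\frac{d^p}{n}\Big)^{\rho}+\frac{d^m}{n}\Big).
\end{equation}
The infimum is over $\beta\in\mathcal B$ and admissible $V$, and $c$
depends only on $\mathcal B$, $y_0$, $\epsilon$ and $m$. For fixed $m$,
the curve $\hat\alpha_n(\cdot,x)$ is computed at any point $x$ with a
number of operations polynomial in $n$, $d$ and $S$.
\end{theorem}

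When $\alpha_0$ is an index model with a regular link, we have $p=0$,
and \eqref{eq:main} reduces to \eqref{eq:rho}. The dimension then
disappears from the bound as soon as $n\ge d^{m/(1-\rho)}$. The
estimator uses neither the type of the link, nor $k$, $p$ or $\bs s$. It
only needs $m$ to be large enough.

\begin{remark}[Comparison]
Let $\bar s$ be defined by $(k+1)/\bar s=1/s_1+k/s_2$. Then
$\rho=2\bar s/(2\bar s+k+1)$. This is the minimax exponent for an
intensity with $k$ covariates \citep{CGG}, that is, for known $V$.
\citet{GG} obtain it for $k=1$, over Besov classes, for a design with a
bounded density, and at a cost exponential in $d$. They need no lower
bound on $y$ and no condition such as \eqref{eq:regular} or
\eqref{eq:morse}. Section~\ref{sec:hard} explains why some condition of
this kind is needed in polynomial time.
\end{remark}

\begin{remark}[Limits]
The theorem concerns the intensity. The estimator does not output $V$,
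which need not be identifiable under our assumptions. The integer $m_0$
and the exponent of the running time may be large, and we have not tried
to optimize them. We do not know whether the factor $d^p$ can be removed
for folded links.
\end{remark}

\subsection{Single-index regression}

\begin{corollary}\label{cor:reg}
Let $W\in[0,1]$ satisfy $\E[W\mid X]=u(v\T X)$, with $|v\T X|\le1$
almost surely. Assume that $u:[-2,2]\to[0,1]$ satisfies
$\norm{u}_{C^s}\le H$ for some $s>2$, satisfies \eqref{eq:morse}, and
has $p$ critical points in $(-2,2)$. There are $m$ and $c$, depending
only on $s,H,\kappa$, and an estimator $\hat f_n$, computed from $2n$
copies of $(X,W)$ with a number of operations polynomial in $n$ and $d$,
such that
\[
\E\int\big(\hat f_n(x)-u(v\T x)\big)^2P_X(dx)\le
c\Big(\Big(\frac{d^p}{n}\Big)^{2s/(2s+1)}+\frac{d^m}{n}\Big).
\]
\end{corollary}

\begin{proof}
Run Definition~\ref{def:steps} with $Y=1$ and with $W\,dt$ in place of
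$dN(t)$, and put $\hat f_n:=\int_0^1\hat\alpha_n(t,\cdot)dt$. The proof
of Theorem~\ref{thm:main} uses the counting process only through
\eqref{eq:moments} and \eqref{eq:mgf} below. The first remains true
because $|W-h_i|\le1$. The second remains true because the excess loss
$\xi$ satisfies $|\xi|\le1$ and $\E\xi^2\le4\E\xi$. The link and the
polynomial $P$ do not depend on $t$, so the term $K_1^{-s_1}$ is absent
from Proposition~\ref{prop:contraction}. We can thus take $K_1=1$, which
gives the exponent $2s/(2s+1)$. Finally, $p$ is bounded in terms of
$s,H,\kappa$, by the first step of the proof of Lemma~\ref{lem:key} for
folded links.
\end{proof}

\subsection{Smoothness alone is not enough}\label{sec:hard}

In the \emph{$\nu$-sparse noisy parity} problem, $X$ is uniform on
$\{-1,1\}^d$ and $\chi(X)$ is the product of $\nu$ unknown coordinates.
One observes copies of $(X,W)$, where $W$ is $\chi(X)$ with its sign
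flipped independently with probability $1/4$. The goal is to predict
$\chi(X)$ at a new point with error probability at most $1/10$.
Statistical query algorithms have complexity $d^{\Omega(\nu)}$ for this
problem \citep{BFJKMR}. The fastest algorithms we know of also have an
exponent linear in $\nu$ \citep{Valiant}, and this is commonly
conjectured to be necessary.

\begin{proposition}\label{prop:hard}
There is an infinitely differentiable link $\beta$, with $k=1$, that has
the following property. Suppose that a polynomial-time estimator has
risk $O(d^bn^{-a})$, for some $a,b>0$, uniformly over the models in
which $\alpha_0=\beta(\cdot,V\cdot)$, $V$ is admissible and $y\ge1/2$.
Then there is $b'$ such that, for every $\nu$, the $\nu$-sparse noisy
parity problem can be solved in time $O_\nu(d^{b'})$.
\end{proposition}

\begin{proof}
Let $z_{\nu,i}:=2^{-\nu}(1+i/(2\nu))$ for $\nu\ge1$ and $0\le i\le\nu$.
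Choose smooth functions $w_\nu$ with disjoint supports, $|w_\nu|\le1$
and $w_\nu(z_{\nu,i})=(-1)^i$. If $\delta_\nu\in(0,1/8]$ decreases fast
enough, then $w:=1/4+\sum_\nu\delta_\nu w_\nu$ is infinitely
differentiable. Put $\beta(t,z):=w(z)/(1-tw(z))$.

Given a parity example $(X,W)$, create one event with probability
$1/4+2\delta_\nu W$, at a uniform time of $[0,1]$. Let $Y(t)$ be the
indicator that no event has occurred before $t$. Let $i$ be the number
of relevant coordinates of $X$ that equal $-1$. Then $Z:=z_{\nu,i}$ is a
linear function of $(X,1)$ with values in $[0,1]$. Given $X$, the event
has probability $1/4+\delta_\nu\chi(X)=w(Z)$. So \eqref{eq:model} holds,
in the filtration generated by $X$ and $N$, with intensity $\beta(t,Z)$
and $y\ge1/2$.

The quantity $\int_0^1\beta(t,Z)dt-\log(4/3)$ has the sign of $\chi(X)$,
and its absolute value is at least $\delta_\nu$. Replace the intensity
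by its estimate and predict the sign. By Markov's inequality, the error
probability is $O(\delta_\nu^{-2}d^bn^{-a})$. This is at most $1/10$ for
some $n=O_\nu(d^{b/a})$.
\end{proof}

The same reduction works with $w(z)=1/4+\cos(\pi\nu z)/8$ and $Z=i/\nu$,
and the link is then folded. Under the same conjecture, the exponent of
the cost in Theorem~\ref{thm:main} must therefore depend on the class
$\mathcal B$.

\section{Proofs}\label{sec:proofs}

In the proof of Lemma~\ref{lem:key} we write $s:=s_2$ and $K:=K_2$, and
we assume that $m\ge s$.

\subsection*{Proof of Lemma~\ref{lem:key} for regular links}

By (A3), we can choose $J$, depending only on $\mathcal B$, so that
$\nabla_z\beta(t,z)$ differs from its average over the time window of
$t$ by at most $\kappa/2$ in Euclidean norm. The function
$\beta(\cdot,z)-\beta(\cdot,z')$ then differs from its window averages
by at most $\kappa|z-z'|/2$. With \eqref{eq:regular}, this gives
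\begin{equation}\label{eq:embed}
|u(z)-u(z')|_\infty\ge\frac\kappa2|z-z'|\quad\text{on }[-2,2]^k.
\end{equation}
Hence the singular values of the derivative of $u$ are at least
$\kappa/2$, and $J\ge k$.

Fix $z_0\in[-1,1]^k$. By the Cauchy--Binet formula, there is a set $I$
of $k$ coordinates for which the Jacobian determinant of $u_I$ at $z_0$
is at least $1/C$ in absolute value. Apply (A2) to $u_I$ and use
\eqref{eq:embed}. We obtain $\delta>0$, depending only on $\mathcal B$,
and a map $\zeta$ from the cube $\{|v-u_I(z_0)|_\infty\le3\delta\}$ into
$[-2,2]^k$, such that $\norm{\zeta}_{C^s}\le C$ and
\begin{equation}\label{eq:chart}
\zeta(u_I(z))=z\quad\text{whenever }|u(z)-u(z_0)|_\infty\le3\delta.
\end{equation}

Take $m\ge J\vee\delta^{-1}$ and the configuration of type (R). We
define a function $R$ on each cube $Q$ of side $1/m$, measuring
distances in the maximum norm. Below, $q\in Q$ and $z\in[-1,1]^k$.

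If $Q$ is at distance more than $\delta$ from $u([-1,1]^k)$, put $R:=0$
on $Q$. Then $|R(q)-g(z)|\le\norm{g}_\infty|q-u(z)|_\infty/\delta$.

Otherwise, choose $z_0\in[-1,1]^k$ with $u(z_0)$ within $\delta$ of $Q$.
All points of $Q$ are then within $2\delta$ of $u(z_0)$, and we put
$R(q):=g(\zeta(q_I))$. If $|q-u(z)|_\infty\le\delta$, then
\eqref{eq:chart} applies, and
\[
|R(q)-g(z)|=|g(\zeta(q_I))-g(\zeta(u_I(z)))|
\le C\norm{g}_{C^1}|q-u(z)|_\infty.
\]
If $|q-u(z)|_\infty>\delta$, then
$|R(q)-g(z)|\le2\norm{g}_\infty|q-u(z)|_\infty/\delta$.

In all cases, $|R(q)-g(z)|\le C\norm{g}_{C^1}|q-u(z)|_\infty$, with $C$
independent of $m$. By (A1),
$\norm{g\circ\zeta}_{C^s}\le C\norm{g}_{C^s}$. Replace $g\circ\zeta$ by
a Taylor polynomial on each cube of side $1/K$ that meets the projection
of $Q$ on the coordinates $I$. This gives $F\in E_\lambda$ with
$|F-R|\le C\norm{g}_{C^s}K^{-s}$, and \eqref{eq:key} follows. \qed

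\subsection*{Proof of Lemma~\ref{lem:key} for folded links}

Here $J=1$. Let $w_1<\dots<w_p$ be the critical points of $u$ in
$(-2,2)$, and put $w_0:=-2$ and $w_{p+1}:=2$. The function $u$ is
strictly monotone on each $Z_i:=[w_i,w_{i+1}]$. Let
$\mathcal U:=\{u(w_0),\dots,u(w_{p+1})\}$. For $q\in\R$, let $z_i(q)$ be
the point of $Z_i$ at which $u$ is closest to $q$. We call
$z_0(q)\le\dots\le z_p(q)$ the \emph{nodes}.

\medskip\noindent\emph{Step 1: consequences of \eqref{eq:morse}.}
Since $s>2$, there is $\delta\in(0,1/4)$, depending only on
$s,H,\kappa$, such that $u''$ varies by at most $\kappa/4$ on intervals
of length $\delta$. If $|u'(z)|\le\kappa/2$, then $u''$ has a constant
sign and $|u''|\ge\kappa/4$ within distance $\delta$ of $z$. So
$w_1,\dots,w_p$ are strict local extrema, at mutual distances at least
$\delta$. In particular $p\le1+4/\delta$, and
\begin{equation}\label{eq:sep}
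z_{i+2}(q)-z_i(q)\ge\delta.
\end{equation}
If $|u'(z)|<\kappa\delta/4$, move from $z$ in the direction in which
$|u'|$ decreases. One of $w_0,\dots,w_{p+1}$ is reached within distance
$4|u'(z)|/\kappa$, and $u$ changes by at most $4u'(z)^2/\kappa$ on the
way. Therefore, for all $z\in[-2,2]$,
\begin{equation}\label{eq:slope}
\min_i|z-w_i|\le C|u'(z)|,\qquad \dist(u(z),\mathcal U)\le Cu'(z)^2.
\end{equation}

\medskip\noindent\emph{Step 2: interpolation at the nodes.}
We claim that
\begin{equation}\label{eq:product}
\prod_{i=0}^p|z-z_i(q)|\le C|q-u(z)|
\quad\text{for }z\in[-1,1],\ q\in\R.
\end{equation}
Each factor is at most $4$, so it is enough to bound one or two of them.
Choose $\delta'\in(0,\delta]$, depending only on $\mathcal B$, such that
$|u-u(w)|\le\kappa\delta^2/16$ within distance $\delta'$ of any critical
point $w$.

Suppose first that $z\in Z_i$ is at distance more than $\delta'$ from
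$w_1,\dots,w_p$. By \eqref{eq:slope}, $|u'|\ge1/C$ on a neighbourhood of
$z$ of radius $1/C$. Since $u$ is monotone on $Z_i$,
\[
|z-z_i(q)|\le C|u(z)-u(z_i(q))|\le C|u(z)-q|.
\]

Suppose now that $|z-w|\le\delta'$ for a critical point $w$, say a
minimum. We have $u(w\pm\delta)-u(w)\ge\kappa\delta^2/8$. If
$q-u(w)\ge\kappa\delta^2/8$, then $|q-u(z)|\ge\kappa\delta^2/16$ and
\eqref{eq:product} is clear. Otherwise, the nodes of the two intervals
adjacent to $w$ lie in $[w-\delta,w+\delta]$. On this interval, the
function
\[
\psi(v):=\operatorname{sign}(v-w)\sqrt{u(v)-u(w)}
\]
has slope between $1/C$ and $C$. It maps the two nodes to
$\pm\sqrt{(q-u(w))_+}$. The product of the two corresponding factors is
thus at most
\[
C\,|\psi(z)^2-(q-u(w))_+|\le C|u(z)-q|.
\]
This proves \eqref{eq:product}.

Let $R(q,\cdot)$ be the polynomial of degree at most $p$ that
interpolates $g$ at the nodes. When two nodes coincide, it also
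interpolates $g'$ there. In terms of divided differences,
\[
g(z)-R(q,z)=g[z_0(q),\dots,z_p(q),z]\prod_{i=0}^p(z-z_i(q)).
\]
Sort the $p+2$ arguments. Divided differences of order at most two are
bounded by $\norm{g}_{C^2}$. Any four consecutive arguments include
three nodes, so they span a length at least $\delta$, by \eqref{eq:sep}.
The recursion for divided differences then bounds those of higher order
by $C\norm{g}_{C^2}$. Hence
\begin{equation}\label{eq:interp}
|g(z)-R(q,z)|\le C\norm{g}_{C^2}|q-u(z)|\quad\text{for }z\in[-1,1].
\end{equation}

\medskip\noindent\emph{Step 3: smoothness of the coefficients of $R$.}
By linearity, assume that $\norm{g}_{C^s}\le1$. Call an interval
$I=[q_0,q_0+\sigma]$ \emph{good} if
$0<\sigma\le1\wedge\dist(I,\mathcal U)$. Call a function $G$ of $q$
\emph{tame} if $\norm{G}_{C^{1/2}}\le C$ and if, on every good interval,
\begin{equation}\label{eq:tame}
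G(q_0+\sigma v)=G(q_0)+\sqrt\sigma\,G_I(v),\qquad
\norm{G_I}_{C^s[0,1]}\le C.
\end{equation}
By (A1), a $C^s$ function of tame functions is tame. We show that the
coefficients of $R(q,\cdot)$ are tame.

\emph{The nodes are tame.} They are continuous, and \eqref{eq:slope}
gives $|z_i'(q)|\le C\dist(q,\mathcal U)^{-1/2}$ outside $\mathcal U$.
Integration gives the $C^{1/2}$ bound. On a good interval $I$, the node
$z_i$ is either constant or an inverse branch of $u$. In the second
case, put $z_*:=z_i(q_0)$ and $\gamma:=|u'(z_*)|$. The function
$q\mapsto u'(z_i(q))^2$ has derivative $2u''(z_i(q))$, which is bounded,
and it is at least $\sigma/C$ on $I$ by \eqref{eq:slope}. So
$\gamma\ge\sqrt\sigma/C$, and $|u'|$ lies between $\gamma/C$ and
$C\gamma$ on $z_i(I)$. Consider
\[
U(v):=\big(u(z_*+\sigma v/\gamma)-q_0\big)/\sigma
\]
on the interval that it maps onto $[0,1]$. We have $1/C\le|U'|\le C$.
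Its derivatives of order $j\ge2$ are bounded by
$C\sigma^{j-1}\gamma^{-j}\le C$, and its H\"older seminorm by
$C\sigma^{s-1}\gamma^{-s}\le C$. By (A2), $\norm{U^{-1}}_{C^s}\le C$.
Since $z_i(q_0+\sigma v)=z_*+(\sigma/\gamma)U^{-1}(v)$ and
$\sigma/\gamma\le C\sqrt\sigma$, we obtain \eqref{eq:tame}.

\emph{The first divided differences are tame.} Let
$G(q):=g[z_i(q),z_{i+1}(q)]$. Since $g''$ is bounded, $G$ is a Lipschitz
function of the two nodes, so $\norm{G}_{C^{1/2}}\le C$. Say that
$w_{i+1}$ is a minimum of $u$. If a good interval $I$ lies below
$u(w_{i+1})$, both nodes equal $w_{i+1}$ on $I$, and $G$ is constant.

Suppose that $I$ lies above $u(w_{i+1})$. One of $Z_i,Z_{i+1}$ has
length at least $\delta$. Its node is either its other endpoint, or a
point where $u\ge u(w_{i+1})+\sigma$. So
$z_{i+1}-z_i\ge\sqrt\sigma/C$ on $I$. Let $\tau$ be the value of this
gap at $q_0$. The nodes vary by at most $C\sqrt\sigma$ on $I$, so the
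gap stays between $\tau/C$ and $C\tau$. With $z_*:=z_i(q_0)$, put
\[
\tilde g(v):=\frac{g(z_*+\tau v)-g(z_*)-\tau vg'(z_*)}{\tau^2},\qquad
v_j(q):=\frac{z_j(q)-z_*}{\tau}.
\]
On $I$, the functions $v_i,v_{i+1}$ are bounded by $C$, and
$G=g'(z_*)+\tau\,\tilde g[v_i,v_{i+1}]$. Since $s>2$, the function
$\tilde g$ has $C^s$ norm at most $C$ on the part of its domain where
$|v|\le C$. So does $(v,v')\mapsto\tilde g[v,v']$ on the corresponding
convex set where $v'-v\ge1/C$. The functions $v_i,v_{i+1}$ satisfy
\eqref{eq:tame} with $\sqrt\sigma/\tau\le C$ in place of $\sqrt\sigma$.
By (A1), so does $\tilde g[v_i,v_{i+1}]$. Multiplying by $\tau$ gives
\eqref{eq:tame} for $G$.

The values $g(z_i(q))$ are tame by (A1). The higher divided differences
of consecutive nodes are obtained from the first ones by subtractions,
and by divisions by differences of nodes that are at least $\delta$. So
they are tame. By Newton's formula, the coefficients of $R(q,\cdot)$ are
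tame as well.

\medskip\noindent\emph{Step 4: approximation of a tame function.}
Take $m\ge p$ and a configuration of type (F) with
$|a_i-u(w_i)|\le K^{-2m}$ for all $i$. Let $G$ be tame. Let $Q$ be an
interval of the partition, with length $|Q|$, and put
$\sigma:=\dist(Q,\mathcal U)\le1$. Some $a_i$ is within $\sigma+K^{-2m}$
of $Q$, and $Q$ lies between two consecutive breakpoints attached to
this $a_i$. Therefore
\[
|Q|\le cK^{-1}(\sigma+K^{-2m})^{1-1/(2m)}.
\]
Let $c_1$ be a large constant depending on $m$. If
$\sigma\le c_1K^{-2m}$, then $|Q|\le cK^{-2m}$, and a constant
approximates $G$ on $Q$ within $cK^{-m}\le cK^{-s}$. Otherwise,
$|Q|\le cK^{-1}\sigma^{1-1/(2m)}\le\sigma/2$, so $Q$ lies in a good
interval of length $\sigma/2$. By \eqref{eq:tame}, a Taylor polynomial
then approximates $G$ on $Q$ within
\[
C\sqrt\sigma\,(|Q|/\sigma)^s\le cK^{-s}\sigma^{(1-s/m)/2}\le cK^{-s}.
\]
Apply this to each coefficient of $R$. We obtain $F$ of the required
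form with $|F-R|\le c\norm{g}_{C^s}K^{-s}$ on $[0,1]\times[-1,1]$.
Together with \eqref{eq:interp}, this proves \eqref{eq:key}. \qed

\subsection*{Proof of Proposition~\ref{prop:fit}}

Let $X_{l+1}$ be an independent copy of $X$, and write
$f=\theta_*\T\phi$. Let $\E_i$ denote the expectation given
$X_1,\dots,X_{l+1}$ and the first $i-1$ observations. Under $\E_i$, the
objects $\Sigma$, $\theta_{i-1}$ and $h_i$ are fixed. In the integrals
below, functions of $(t,x)$ are evaluated at $(t,X_i)$. By
\eqref{eq:model},
\[
G_i=\int\phi\,dM^i+\int\phi\,(\alpha_0-h_i)Y^idt.
\]
Apply the martingale isometry to the first term and the Cauchy--Schwarz
inequality to the second. Since $\alpha_0$, $h_i$ and $Y^i$ lie in
$[0,1]$, we get
\begin{equation}\label{eq:moments}
\E_iG_i=\int\phi\,(\alpha_0-h_i)\,y\,dt,\qquad
\E_i[G_i\T\Sigma^+G_i]\le4\int\phi\T\Sigma^+\phi\,dt.
\end{equation}
The vector $\phi(t,X_i)$ lies in the range of $\Sigma$ for almost every
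$t$. Hence $\Sigma\Sigma^+\E_iG_i=\E_iG_i$.

Let $\Phi_i:=(\theta_i-\theta_*)\T\Sigma(\theta_i-\theta_*)$ and
$f_i:=\theta_{i-1}\T\phi$. Expanding the square gives
\[
\E_i\Phi_i\le\Phi_{i-1}-2m\int(f_i-f)(h_i-\alpha_0)\,y\,dt
+4m^2\int\phi\T\Sigma^+\phi\,dt.
\]
Since $h_i=[f_i]_0^1$ and $\alpha_0\in[0,1]$, we have
$(f_i-h_i)(h_i-\alpha_0)\ge0$. Therefore
\[
2(f_i-f)(h_i-\alpha_0)\ge2(h_i-f)(h_i-\alpha_0)
\ge(h_i-\alpha_0)^2-(f-\alpha_0)^2.
\]
The sum over $i$ of the integrals $\int\phi\T\Sigma^+\phi\,dt$ is at
most $\operatorname{tr}(\Sigma^+\Sigma)\le D$. Moreover $\Phi_l\ge0$ and
$\E\Phi_0=(l+1)\norm{f-\phi_1}_2^2$. Sum over $i$, take expectations
(first given the covariates), and divide by $ml$. This yields
\begin{equation}\label{eq:online}
\frac1l\sum_{i=1}^l\E\int(h_i-\alpha_0)^2y\,dt\le
\norm{f-\alpha_0}^2+\frac2m\norm{f-\phi_1}_2^2+\frac{4mD}{l}.
\end{equation}

The vector $\theta_{i-1}$ is a function of $\Sigma$ and of the first
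$i-1$ observations. It is unchanged when $X_i$ and $X_{l+1}$ are
exchanged. So the $i$th expectation on the left of \eqref{eq:online}
equals
\[
\E\int\big([\theta_{i-1}\T\phi(t,X_{l+1})]_0^1-\alpha_0(t,X_{l+1})\big)^2
y(t,X_{l+1})\,dt.
\]
By convexity, the average of these terms is at least
$\E\norm{\tilde\alpha-\alpha_0}^2$. \qed

\subsection*{Proof of Theorem~\ref{thm:main}}

\emph{Risk.} The loss is at most $1$, so we may assume that $d^p\le n$.
Fix $\beta\in\mathcal B$ and an admissible $V$. Put
$\alpha_*:=\beta(\cdot,V\cdot)$ and
$\Delta:=\norm{\alpha_*-\alpha_0}^2$. Let
\[
\delta:=(d^p/n)^{\rho/2},\qquad K_i:=\lceil\delta^{-1/s_i}\rceil\le n,
\qquad \eta^2:=\epsilon^2y_0/512.
\]
Take $m_0\ge128/(\epsilon y_0)$, and $m_0\ge m_1$, where $m_1$ is given
by Proposition~\ref{prop:contraction} for this $\eta$. Let
$\lambda\in\Lambda$ be the configuration of that proposition. By
\eqref{eq:dim} and the definition of $\rho$,
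\begin{equation}\label{eq:variance}
D_\lambda/n\le c\,(\delta^2+d^m/n).
\end{equation}

Condition on the first $j-1$ blocks. Write
$\bar\alpha:=\alpha_\lambda^{(j-1)}$ and
$\Gamma:=\norm{\bar\alpha-\alpha_0}^2+\Delta$, so that
$\norm{\bar\alpha-\alpha_*}_2^2\le2\Gamma/y_0$.
Proposition~\ref{prop:contraction} gives $f\in A_\lambda(\bar\alpha)$
with
\[
\norm{f-\alpha_*}_2^2\le4\eta^2\Gamma/y_0+c\delta^2.
\]
Since $\Pi f=f$, we have
\begin{align*}
\norm{f-\Pi\bar\alpha}_2^2&\le\norm{f-\bar\alpha}_2^2
\le2\norm{f-\alpha_*}_2^2+4\Gamma/y_0,\\
\norm{f-\alpha_0}^2&\le(1+\epsilon/3)\Delta
+(1+3/\epsilon)\norm{f-\alpha_*}_2^2.
\end{align*}
Insert these bounds in Proposition~\ref{prop:fit}. As
$1+3/\epsilon+4/m\le8/\epsilon$, the total coefficient of $\Gamma$ is at
most
\[
\frac{32\eta^2}{\epsilon y_0}+\frac{8}{my_0}\le\frac\epsilon8.
\]
So $e_j:=\E\norm{\alpha_\lambda^{(j)}-\alpha_0}^2$ satisfies
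\[
e_j\le\frac\epsilon8\,e_{j-1}+\Big(1+\frac{11\epsilon}{24}\Big)\Delta
+c\Big(\delta^2+\frac{D_\lambda}{2^j}\Big).
\]
We have $e_0\le1$, $2^T\ge n/2$ and
$(1+11\epsilon/24)/(1-\epsilon/8)\le1+\epsilon$. Also,
$\sum_{j\le T}8^{-(T-j)}2^{-j}\le4/n$. Iterating and using
\eqref{eq:variance}, we get
\[
\E\norm{\alpha_\lambda-\alpha_0}^2\le(1+\epsilon)\Delta
+c\,(\delta^2+d^m/n).
\]
The set $\Lambda$ has at most $n^c$ elements, and
$(\log n)/n\le c\delta^2$ because $\rho<1$. Apply Lemma~\ref{lem:agg}
given the first $n$ observations, then take the infimum over $\beta$ and
$V$. This gives \eqref{eq:main} with $(1+\epsilon)^2$ in place of
$1+\epsilon$. It remains to replace $\epsilon$ by $\epsilon/3$.

\medskip\noindent\emph{Cost.} For fixed $m$, both $|\Lambda|$ and
$D_\lambda$ are polynomial in $n$ and $d$. For each $\lambda$, we
compute $\Pi\alpha_\lambda^{(j)}$ and $q_{\alpha_\lambda^{(j)}}$ at the
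$2n+1$ points $X_1,\dots,X_{2n},x$, successively for $j=1,\dots,T$.
Given their values for $j-1$, each point needs one pseudo-inverse and at
most $n$ gradient steps. For each covariate, the coordinates of $\phi$
belong to $B_\lambda$. So every clipped function is a piecewise
polynomial of degree at most $m$, with at most $(2m+1)K_1$ pieces, and
$\alpha_\lambda^{(j)}$ is an average of at most $n$ such functions. All
the integrals, including those of the last step of
Definition~\ref{def:steps}, thus take a number of operations polynomial
in $n$, $d$ and $S$. \qed

\appendix
\section{Appendix}

\subsection{Some facts on H\"older functions}\label{app:holder}

Let $j:=\lceil s\rceil-1$. For $g$ defined on a convex set,
$\norm{g}_{C^s}$ is the maximum of the uniform norms of its partial
derivatives of order at most $j$ and of the $(s-j)$-H\"older seminorms
of those of order $j$. We use three standard facts.

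\begin{itemize}
\item[(A1)] For $s\ge1$, the $C^s$ norm of a composition is bounded in
terms of the $C^s$ norms of its factors. Suppose that $G=G_0+\tau G_1$,
where $G_0$ is a value of $G$, and $\tau$ and $\norm{G_1}_{C^s}$ are
bounded. If $\Psi$ has bounded $C^s$ norm on a convex set containing the
values of $G$, then $\Psi\circ G=\Psi(G_0)+\tau G_2$ with
$\norm{G_2}_{C^s}$ bounded. To see this, compose $G_1$ with
$v\mapsto(\Psi(G_0+\tau v)-\Psi(G_0))/\tau$.

\item[(A2)] Let $s>1$. Let $U$ map the unit ball around $z_0\in\R^k$
into $\R^k$, with $\norm{U}_{C^s}\le C$ and $|\det DU(z_0)|\ge1/C$. By
the inverse function theorem, $U$ is one-to-one on a ball around $z_0$,
and its inverse is defined on a cube around $U(z_0)$. The sizes of this
ball and this cube, and a bound on the $C^s$ norm of the inverse, depend
only on $C,s,k$. If $k=1$ and $|U'|\ge1/C$ on a bounded interval, the
inverse has bounded $C^s$ norm on the whole image.

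\item[(A3)] The derivatives of $\beta$ in $z$ of order at most $r$ are
equicontinuous in $(t,z)$ over the class \eqref{eq:holder}. Indeed,
$\beta(t,\cdot)-\beta(t',\cdot)$ has uniform norm at most
$H|t-t'|^{s_1\wedge1}$ and $C^{s_2}$ norm at most $2H$. Since $s_2>r$,
the Arzel\`a--Ascoli theorem shows that its $C^r$ norm tends to zero
with $|t-t'|$, uniformly over the class. Consequently, the tensor
product Bernstein polynomials of $\beta$ converge to $\beta$ together
with these derivatives, uniformly in $(t,z)$ and over the class.
\end{itemize}

\subsection{Aggregation with exponential weights}

The next lemma is Theorem~4 of \citet{GG} at temperature one. We include
a proof, since we make no assumption on the support of $X$.

\begin{lemma}\label{lem:agg}
Let $(\alpha_\lambda)_{\lambda\in\Lambda}$ be deterministic functions
with values in $[0,1]$, and let $\hat\alpha_n$ be given by the last step
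of Definition~\ref{def:steps}. For every $\epsilon\in(0,1]$,
\[
\E\norm{\hat\alpha_n-\alpha_0}^2\le
(1+\epsilon)\min_\lambda\norm{\alpha_\lambda-\alpha_0}^2
+\frac{c\log|\Lambda|}{n}.
\]
\end{lemma}

\begin{proof}
For one observation, the excess loss of $\alpha_\lambda$ is
\[
\xi=U-2\int(\alpha_\lambda-\alpha_0)dM,\qquad
U:=\int(\alpha_\lambda-\alpha_0)^2Y\,dt\in[0,1].
\]
Its mean is $\Delta_\lambda:=\norm{\alpha_\lambda-\alpha_0}^2$. Let
$|a|\le1/4$ and $h:=-4a(\alpha_\lambda-\alpha_0)$. The variable
$\exp(\int h\,dM-\int(e^h-1-h)\alpha_0Y\,dt)$ has mean at most one, and
the second integral is at most $16a^2U$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{eq:mgf}
\E e^{a\xi}\le\big(\E e^{(2a+16a^2)U}\big)^{1/2}
\le\exp\big((a+La^2)\Delta_\lambda\big)
\end{equation}
for an absolute constant $L\ge2$. Let $\bar\xi_\lambda$ be the sample
mean of $\xi$. Take $a=-\epsilon/(2L)$ in \eqref{eq:mgf}. Independence
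and Jensen's inequality give
\[
\E\max_\lambda\big((1-\epsilon/2)\Delta_\lambda-\bar\xi_\lambda\big)
\le\frac{2L\log|\Lambda|}{\epsilon n}.
\]
The exponential weights satisfy
$\sum_\lambda\omega_\lambda\bar\xi_\lambda\le
\min_\lambda\bar\xi_\lambda+(\log|\Lambda|)/n$. By convexity,
$\norm{\hat\alpha_n-\alpha_0}^2\le\sum_\lambda\omega_\lambda\Delta_\lambda$.
Combine these three bounds and use $(1-\epsilon/2)^{-1}\le1+\epsilon$.
\end{proof}

\end{document}
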